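\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bS}{\mathbf{S}}

\title{Differential transcendence of the circular capacitor\\ and of the Lieb--Liniger ground-state energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacitance of two coaxial discs and the ground-state energy of the one-dimensional Bose gas are determined by the same integral equation, due to Love and to Lieb and Liniger. Whether it can be solved in closed form is a long-standing question. We prove that neither quantity satisfies an algebraic differential equation of any order. This excludes every finite expression in elementary, elliptic, hypergeometric or Painlev\'e functions, whether explicit, implicit or parametric. The same holds for the attractive Gaudin--Yang Fermi gas. Moreover, the capacitances of the two discs at opposite and at equal potentials satisfy no joint algebraic differential equation.

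These statements follow from a theorem on truncated convolution equations with an arbitrary even rational kernel. The endpoint values of the resolvent obey a closed but infinite triangular differential system, from which we show that each term of the Neumann series has a pole at a point where all earlier terms are regular. The transcendence of $\pi$ transfers this information from the Neumann series to the physical value of the coupling.
\end{abstract}

\tableofcontents

\section{Introduction}

How much charge do two parallel circular plates hold at a given voltage, and can the answer be written as a formula in the distance between them?

For two parallel strips the corresponding problem is solved by elliptic integrals \cite{AEHLove}. For discs, Kirchhoff \cite{Kirchhoff} obtained the leading edge correction in 1877. In 1949 Love \cite{Love}, having found that an explicit solution proposed by Nicholson \cite{Nicholson} was not valid, reduced the problem to the equation
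\begin{equation}\label{LoveLieb}
u_\lambda(x,\kappa)-\frac{\lambda}{\pi}\int_{-1}^{1}\frac{\kappa\,u_\lambda(y,\kappa)}{\kappa^2+(x-y)^2}\,\dd y=1,\qquad -1\le x\le 1 .
\end{equation}
The discs have unit radius and lie at distance $\kappa>0$. One takes $\lambda=1$ if their potentials are opposite and $\lambda=-1$ if they are equal. The charge on a disc is proportional to
\begin{equation}\label{defC}
C_\lambda(\kappa)=\frac1{2\pi}\int_{-1}^1u_\lambda(x,\kappa)\,\dd x ,
\end{equation}
and $C_1$ is the usual capacitance in Gaussian units.

In 1963 Lieb and Liniger \cite{LL} met the same equation, with $\lambda=1$, in the ground state of bosons on a line with a repulsive contact interaction. The dimensionless coupling $\gamma$ and the energy $e_{\rm B}(\gamma)$ are given parametrically by
\begin{equation}\label{defeB}
\gamma=\frac{2\pi\kappa}{\int_{-1}^1u_1\,\dd x},\qquad
e_{\rm B}(\gamma)=4\pi^2\,\frac{\int_{-1}^1x^2u_1\,\dd x}{\bigl(\int_{-1}^1u_1\,\dd x\bigr)^3}.
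\end{equation}
The other sign describes the balanced attractive Fermi gas of Gaudin and Yang \cite{Gaudin,Yang}:
\begin{equation}\label{defeF}
\gamma=\frac{\pi\kappa}{2\int_{-1}^1u_{-1}\,\dd x},\qquad
e_{\rm F}(\gamma)=-\frac{\gamma^2}4+\frac{\pi^2}{4}\,\frac{\int_{-1}^1x^2u_{-1}\,\dd x}{\bigl(\int_{-1}^1u_{-1}\,\dd x\bigr)^3}.
\end{equation}

No closed-form solution of (\ref{LoveLieb}) has ever been found; see the review \cite{FLM}. One could still hope for a solution in terms of nonlinear special functions, because for the sine kernel and its trigonometric and hyperbolic variants the resolvent on an interval is governed by a Painlev\'e equation \cite{JMMS,TW94}. We show that for (\ref{LoveLieb}) there is no such equation.

\smallskip
\textit{What should count as a closed form?}
\smallskip

An analytic function $y(t)$ is \emph{differentially algebraic} if
\[
P\bigl(t,y,y',\dots,y^{(r)}\bigr)=0
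\]
for some $r$ and some nonzero polynomial $P$ with complex coefficients. Otherwise it is \emph{differentially transcendental}. Functions $y_1,\dots,y_p$ are \emph{differentially independent} if the family of all their derivatives $y_j^{(r)}$, $r\ge0$, is algebraically independent over $\CC(t)$.

The differentially algebraic functions include the algebraic, elementary, Bessel, hypergeometric, elliptic and modular functions, and all Painlev\'e transcendents. The class is stable under arithmetic operations, differentiation, indefinite integration, composition and functional inversion \cite{Rubel}. It therefore contains everything that can be built from those functions in finitely many such steps, and this is the sense in which we speak of a closed form. It does not contain the Gamma function \cite{Holder}, nor arbitrary infinite series.

\subsection{Statement of results}

The first theorem concerns the physical problems. The second, from which it is deduced, treats rational kernels in general.

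\begin{theorem}[Absence of a closed form for the Love--Lieb equation]\label{thm:A}
\leavevmode

\smallskip\noindent
\textbf{(i) The solution.} For $\lambda=\pm1$, the function $u=u_\lambda(x,\kappa)$ satisfies no equation $P(x,\kappa,u,\partial_\kappa u,\dots,\partial_\kappa^ru)=0$ with $P$ a nonzero polynomial.

\smallskip\noindent
\textbf{(ii) The capacitor.} The capacitance $C_1(\kappa)$ is differentially transcendental. More generally, $C_{\lambda_1},\dots,C_{\lambda_p}$ are differentially independent whenever $\lambda_1,\dots,\lambda_p$ are distinct nonzero algebraic numbers in $[-1,1]$.

\smallskip\noindent
\textbf{(iii) The Bose gas.} The Lieb--Liniger energy $e_{\rm B}$ and the Luttinger parameter $u_1(1,\kappa)^2$ are differentially transcendental functions of $\gamma$.

\smallskip\noindent
\textbf{(iv) The Fermi gas.} The Gaudin--Yang energy $e_{\rm F}(\gamma)$ is differentially transcendental.
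\end{theorem}

Let now $K$ be an even rational function which is regular at the origin. For $\xi\in\CC$ and small $\ell>0$, define $f$, $N$ and $M$ by
\begin{equation}\label{general}
f(x)-\xi\int_0^\ell K(x-y)f(y)\,\dd y=1,\qquad
N(\ell;\xi)=\int_0^\ell f\,\dd x,\qquad
M(\ell;\xi)=\int_0^\ell\Bigl(x-\frac\ell2\Bigr)^2f\,\dd x .
\end{equation}
The functions $N$ and $M$ extend analytically to a neighbourhood of $\ell=0$.

\begin{theorem}[Dichotomy for rational kernels]\label{thm:B}
Let $\FF$ be a subfield of $\CC$, and let $K\in\FF(x)$ be even and regular at the origin.

\smallskip\noindent
\textbf{(i) Kernels without poles.} If $K$ is a polynomial, then $N(\ell;\xi)$ is a rational function of $\ell$ for every $\xi$.

\smallskip\noindent
\textbf{(ii) Kernels with a pole.} Suppose that $K$ is not a polynomial. Let $\xi_0$ be transcendental over $\FF$, and let $\lambda_1,\dots,\lambda_p\in\FF$ be distinct and nonzero. Then the functions
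\[
N(\ell;\lambda_1\xi_0),\ \dots,\ N(\ell;\lambda_p\xi_0)
\]
of $\ell$ are differentially independent.
\end{theorem}

After an affine change of variable, (\ref{LoveLieb}) is the case
\begin{equation}\label{dictionary}
K(x)=\frac1{1+x^2},\qquad \xi=\frac\lambda\pi,\qquad \ell=\frac2\kappa
\end{equation}
of (\ref{general}). Table~\ref{table} expresses the physical quantities in this notation. The only arithmetic fact needed to apply Theorem~\ref{thm:B} is that $\xi_0=1/\pi$ is transcendental.

\begin{table}[ht]
\centering
\caption{The physical quantities in terms of $N(\ell;\xi)$ and $M(\ell;\xi)$ for the kernel (\ref{dictionary}).}
\label{table}
\smallskip
\begin{tabular}{lccl}
\hline\hline
Problem & $\xi$ & Variable & Quantity\\
\hline
Two discs & $\lambda/\pi$ & $\kappa=2/\ell$ & $C_\lambda=N/(\pi\ell)$\\
Bose gas & $1/\pi$ & $\gamma=2\pi/N$ & $e_{\rm B}=4\pi^2M/N^3$\\
Fermi gas & $-1/\pi$ & $\gamma=\pi/(2N)$ & $e_{\rm F}=-\gamma^2/4+\pi^2M/(4N^3)$\\
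\hline
\end{tabular}
\end{table}

\subsection{Relation to existing literature}

Most work on (\ref{LoveLieb}) concerns its two asymptotic regimes. Hutson \cite{Hutson} proved Kirchhoff's formula, and Tracy and Widom \cite{TW16} studied the next order for the Bose gas. Mari\~no and Reis \cite{MR} gave a method which produces the weak-coupling series to any order, and Reichert and Ristivojevic \cite{RR} developed both expansions for the capacitor. The exponentially small corrections are described in \cite{BBHV}. Partial resummations of the strong-coupling series were conjectured in \cite{LHM}. An analytic solution of the capacitor problem was announced in \cite{AYB} and refuted in \cite{Hughes}.

These results do not decide whether a differential equation exists, since divergent series and trans-series occur for Painlev\'e functions as well. The exact differential relations found by Ristivojevic \cite{Rist} connect different moments of $u_1$ and do not close on a single one. We know of no earlier proof that $C_1$ or $e_{\rm B}$ fails to satisfy even a \emph{linear} differential equation with polynomial coefficients.

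Several of our tools are classical. The identities of Section~\ref{sec:resolvent} go back to Krein \cite{GK}, and that of Appendix~\ref{app:energy} is the relation between compressibility and Luttinger parameter in a Galilean invariant fluid \cite{Haldane}. Section~\ref{sec:system} follows the method by which differential equations are derived for integrable kernels \cite{IIKS,TW94}. Kernels with shifted Cauchy denominators are known to lead to operator-valued Riemann--Hilbert problems \cite{IK}, which is consistent with our system being infinite.

Guttmann and Enting \cite{GE} proposed to detect unsolvability from the growing number of singularities in the coefficients of a two-variable series; see \cite{BMR} for a rigorous criterion in the case of linear equations. The linearization in Section~\ref{sec:free} is modelled on Hurwitz's treatment of power series solutions \cite{Hurwitz}. Transcendental values of a parameter are also used, in another way, for lattice walks in \cite{DHRS}. What is new here is the determination of the outermost singularity of every Neumann coefficient, and its use against nonlinear equations at one fixed value of the coupling.

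\subsection{Outline of the paper}

Section~\ref{sec:proofs} proves Theorem~\ref{thm:B} and deduces Theorem~\ref{thm:A}. Section~\ref{sec:conclusion} states what remains open. Appendices~\ref{app:pinch} and~\ref{app:energy} contain two computations used in the proofs. Appendix~\ref{app:PDE} shows that a finite differential system does exist once a second independent variable is introduced.

\section{Differential structure of the Love--Lieb equation: proof strategy}\label{sec:proofs}

Part (i) of Theorem~\ref{thm:B} is immediate. If $K$ is a polynomial, then $f$ is a polynomial of no larger degree. Its coefficients solve a linear system whose entries are polynomials in $\ell$ and whose determinant equals $1$ at $\ell=0$.

From now on $K$ has at least one pole. The proof has five steps.
\begin{itemize}
\item Section~\ref{sec:resolvent} replaces $N$ by the value $S=\sum_n\xi^ns_n(\ell)$ of the resolvent kernel at opposite endpoints.
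\item Section~\ref{sec:system} splits the $s_n$ into pieces which obey a closed triangular differential system.
\item Section~\ref{sec:pole} shows that $s_n$ has a pole at a point where $s_1,\dots,s_{n-1}$ are regular.
\item Section~\ref{sec:free} turns a differential relation at $\xi=\xi_0$ into linear differential equations for the $s_n$.
\item Section~\ref{sec:end} shows that these equations are incompatible with the poles.
\end{itemize}

\subsection{The resolvent kernel and its endpoint values}\label{sec:resolvent}

Let $R(x,y)$ be the resolvent kernel of (\ref{general}), defined by
\[
R(x,y)-\xi\int_0^\ell K(x-z)R(z,y)\,\dd z=\xi K(x-y).
\]
Since $K$ is even, $R$ is symmetric and $f(\ell-x)=f(x)$. We put
\[
S(\ell;\xi)=R(0,\ell),\qquad \varphi(\ell;\xi)=f(0)=f(\ell).
\]
Throughout Section~\ref{sec:proofs} a prime denotes $\dd/\dd\ell$.

Differentiating (\ref{general}) with respect to $\ell$ gives $\partial_\ell f(x)=R(x,\ell)\varphi$. At $x=0$ this reads $\varphi'=S\varphi$. Integrating it over $x$, and using $f(\ell)=1+\int_0^\ell R(\ell,x)\,\dd x$, we obtain $N'=\varphi+(\varphi-1)\varphi$. Thus
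\begin{equation}\label{Krein}
N'=\varphi^2,\qquad \varphi'=S\varphi,\qquad S=\frac{N''}{2N'} .
\end{equation}

The Neumann series of $S$ is
\begin{equation}\label{Neumann}
S(\ell;\xi)=\sum_{n\ge1}\xi^ns_n(\ell),\qquad
s_n(\ell)=\ell^{n-1}\int_{[0,1]^{n-1}}\prod_{j=1}^nK\bigl(\ell(t_j-t_{j-1})\bigr)\,\dd t_1\cdots\dd t_{n-1},
\end{equation}
with $t_0=0$ and $t_n=1$. The poles of $K$ are symmetric about the origin and $|t_j-t_{j-1}|\le1$. Hence each $s_n$ is holomorphic in the star-shaped domain
\[
\Omega=\CC\setminus\bigcup_{a\text{ pole of }K}a\,[1,\infty).
\]
Near $\ell=0$ we have $|s_n(\ell)|\le B^n|\ell|^{n-1}$ for a constant $B$, so for each $\xi$ the series converges uniformly in a disc about the origin. The Taylor coefficients of $s_n$ lie in $\FF$, and only $s_1,\dots,s_{k+1}$ contribute to the coefficient of $\ell^k$ in $S$. Therefore
\begin{equation}\label{ring}
S(\ell;\xi)\in\FF[\xi][[\ell]].
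\end{equation}

\subsection{Closed triangular system obeyed by the Neumann coefficients}\label{sec:system}

Write the partial fraction decomposition of $K$ over $\CC$ as a finite sum
\[
K=\sum_\alpha k_\alpha,\qquad k_\alpha(x)=c_\alpha(x-a)^{-m},\qquad \alpha=(a,m),\quad c_\alpha\neq0 .
\]
Here either $a$ is a pole and $m\ge1$, or $a=0$ and $m\le0$; the terms of the second kind form the polynomial part. We call the $\alpha$ \emph{letters}. Because $K$ is even and the decomposition is unique, $\bar\alpha=(-a,m)$ is again a letter and $k_\alpha(-x)=k_{\bar\alpha}(x)$.

For a word $w=\alpha_1\cdots\alpha_n$ of length $|w|=n\ge1$, with $\alpha_j=(a_j,m_j)$, we set
\[
\bar w=\bar\alpha_1\cdots\bar\alpha_n,\qquad A(w)=\sum_{j=1}^na_j,\qquad d(w)=1+\sum_{j=1}^n(m_j-1).
\]
For small $\ell>0$ and small $x,y$, let
\[
F_w(x,y)=\int_{[0,\ell]^{n-1}}\prod_{j=1}^nk_{\alpha_j}(x_j-x_{j-1})\,\dd x_1\cdots\dd x_{n-1},\qquad x_0=x,\quad x_n=y,
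\]
and define $R_w(\ell)=F_w(0,0)$ and $S_w(\ell)=F_w(0,\ell)$. The rescaling used in (\ref{Neumann}) shows that $R_w$ and $S_w$ are holomorphic in $\Omega$, and
\begin{equation}\label{snwords}
s_n=\sum_{|w|=n}S_w .
\end{equation}
The reflection $x_j\mapsto\ell-x_j$ gives the other two endpoint values: $F_w(\ell,0)=S_{\bar w}$ and $F_w(\ell,\ell)=R_{\bar w}$.

\begin{proposition}[The closed system]\label{prop:system}
For every word $w$ we have, in $\Omega$,
\begin{align}
R_w'&=\sum_{w=w_1w_2}S_{w_1}S_{\bar w_2},\label{sysR}\\
\bigl(\ell-A(w)\bigr)S_w'+d(w)S_w&=-\sum_{w=w_1w_2}\Bigl[A(w_1)R_{w_1}S_{w_2}+A(w_2)S_{w_1}R_{\bar w_2}\Bigr].\label{sysS}
\end{align}
The sums run over the $|w|-1$ ways of cutting $w$ into two nonempty words.
\end{proposition}

\begin{proof}
By analytic continuation it suffices to take $\ell>0$ small. Differentiating the upper limits of integration gives
\begin{equation}\label{dell}
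\partial_\ell F_w(x,y)=\sum_{w=w_1w_2}F_{w_1}(x,\ell)F_{w_2}(\ell,y).
\end{equation}
At $x=y=0$ this is (\ref{sysR}).

Put $z_j=x_j-(a_1+\dots+a_j)$, so that $z_0=x$ and $z_n=y-A(w)$. The integrand is $\Phi=\prod_jc_{\alpha_j}(z_j-z_{j-1})^{-m_j}$, which is homogeneous of degree $-\sum_jm_j$ in $z_0,\dots,z_n$. Euler's identity can therefore be written
\[
\bigl(z_0\partial_{x_0}+z_n\partial_{x_n}+d(w)\bigr)\Phi=-\sum_{j=1}^{n-1}\partial_{x_j}(z_j\Phi).
\]
We integrate over $[0,\ell]^{n-1}$ and then set $x=0$, $y=\ell$. The result is
\begin{equation}\label{Euler}
\bigl(\ell-A(w)\bigr)\partial_yF_w(0,\ell)+d(w)S_w
=-\sum_{w=w_1w_2}\Bigl[\bigl(\ell-A(w_1)\bigr)S_{w_1}R_{\bar w_2}+A(w_1)R_{w_1}S_{w_2}\Bigr].
\end{equation}
By (\ref{dell}), $S_w'=\partial_yF_w(0,\ell)+\sum S_{w_1}R_{\bar w_2}$. Substituting this into (\ref{Euler}) and using $A(w)=A(w_1)+A(w_2)$ gives (\ref{sysS}).
\end{proof}

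Equation (\ref{sysR}) is a word-by-word version of Gaudin's relation between the values of the resolvent at coincident and at opposite endpoints \cite{Mehta}. Both right-hand sides involve only words shorter than $w$. Denoting that of (\ref{sysS}) by $G_w$, we shall use the second equation in the form
\begin{equation}\label{integrated}
\Bigl[\bigl(\ell-A(w)\bigr)^{d(w)}S_w\Bigr]'=\bigl(\ell-A(w)\bigr)^{d(w)-1}G_w .
\end{equation}

\subsection{The distinguished pole of each Neumann coefficient}\label{sec:pole}

Fix a pole $\omega$ of $K$ of largest modulus, and let $\mu$ be its order. We shall continue our functions across the cut $\omega[1,\infty)$, always from the same side. Choose $\delta\in(0,\pi/2)$ so small that the sector $\{\omega re^{\ii\theta}:r>0,\ -\delta<\theta<0\}$ lies in $\Omega$. For $n\ge0$ put
\[
V_n=\{\omega re^{\ii\theta}: r>n,\ |\theta|<\delta\},\qquad
V_n^-=\{\omega re^{\ii\theta}: r>n,\ -\delta<\theta<0\}.
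\]
Fix a branch of $\log\ell$ on $V_0$. Let $\calA_n$ be the ring of functions on $V_n$ which are finite sums
\[
\sum_{j\ge0} g_j(\ell)(\log\ell)^j,
\]
where each $g_j$ is holomorphic for $|\ell|>n|\omega|$ and has at most a pole at infinity. Restriction maps $\calA_n$ into $\calA_{n+1}$. We need three properties of these rings.

\begin{enumerate}
\item[(a)] $\calA_n$ contains all integer powers of $\ell-A$ whenever $|A|\le n|\omega|$.
\item[(b)] $\calA_n$ is stable under differentiation and under taking primitives. For primitives, use the Laurent series to write $g_j=c/\ell+h'$, with $h$ of the same kind as $g_j$. Then integrate by parts and use induction on $j$.
\item[(c)] If $b\in\calA_n$ is not identically zero, there are $C\ne0$ and integers $\sigma$ and $\beta$ such that
\begin{equation}\label{asym}
b(r\omega)\sim C\,r^{\sigma}(\log r)^{\beta},\qquad r\to+\infty .
\end{equation}
Indeed, if $\ell^\sigma$ is the highest power occurring in any $g_j$, then $b(\ell)=\ell^\sigma\bigl(Q(\log\ell)+o(1)\bigr)$ with $Q$ a nonzero polynomial.
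\end{enumerate}

We say that a function holomorphic in $\Omega$ is \emph{of class} $\calA_n$ if it agrees on $V_n^-$ with an element of $\calA_n$. That element is its continuation across the cut. Values at points $r\omega$ with $r>n$ always refer to this continuation.

\begin{proposition}[A new pole at every order]\label{prop:pole}
For each $n\ge1$, the function $s_n$ is of class $\calA_n$. Its continuation from $V_{n-1}^-$ is meromorphic near $\ell=n\omega$, where it has a pole of order exactly
\[
d_n=n(\mu-1)+1 .
\]
\end{proposition}

\begin{proof}
We show by induction that $R_w$ and $S_w$ are of class $\calA_n$ when $|w|=n$. The right-hand sides of (\ref{sysR}) and (\ref{sysS}) vanish if $n=1$. If $n>1$, they are of class $\calA_{n-1}$ by the induction hypothesis. Since $|A(w)|\le n|\omega|$ and $V_n^-$ is connected, the claim follows from (\ref{sysR}), (\ref{integrated}), (a) and (b). By (\ref{snwords}), $s_n$ is of class $\calA_n$.

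Now take a disc $D\subset V_{n-1}$ centred at $n\omega$ which contains no other point $A(w)$ with $|w|=n$. For $|w|=n$, the function $G_w$ continues holomorphically from the half-disc $D\cap V_{n-1}^-$ to $D$. There are two cases.

If $A(w)\ne n\omega$, then (\ref{integrated}) shows that $S_w$ also continues holomorphically to $D$.

If $A(w)=n\omega$, then $a_1=\dots=a_n=\omega$, because $|a_j|\le|\omega|$ for all $j$. In this case $1\le d(w)\le d_n$, and (\ref{integrated}) shows that $S_w$ continues meromorphically, with a pole of order at most $d(w)$ at $n\omega$. The equality $d(w)=d_n$ holds only for the word $w_*$ made of $n$ copies of the letter $(\omega,\mu)$.

It remains to show that $(\ell-n\omega)^{d_n}S_{w_*}$ does not vanish at $n\omega$. This is clear for $n=1$, so let $n\ge2$. We approach $n\omega$ along the curve
\[
\frac\omega\ell=\frac1n+\ii\eta,\qquad \eta\searrow0 .
\]
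For small $\eta$ it lies in $V_{n-1}^-$, and on it $|\ell-n\omega|\sim n^2|\omega|\eta$. With $c=c_{(\omega,\mu)}$ we have
\[
S_{w_*}(\ell)=c^n\ell^{-d_n}I_n(\eta),\qquad
I_n(\eta)=\int_{[0,1]^{n-1}}\prod_{j=1}^n\Bigl(t_j-t_{j-1}-\frac1n-\ii\eta\Bigr)^{-\mu}\dd t_1\cdots\dd t_{n-1}.
\]
By Proposition~\ref{prop:pinch} of Appendix~\ref{app:pinch}, $\eta^{d_n}I_n(\eta)$ has a nonzero limit. This completes the proof.
\end{proof}

\noindent\textit{Remark.} For the kernel (\ref{dictionary}) we take $\omega=\ii$, and the cut is approached from the right half-plane. The pole of $s_n$ at $n\ii$ is simple, with residue $\pi^{n-1}/(2\ii)$. For example,
\[
s_1=\frac1{1+\ell^2},\qquad s_2=\frac{2}{\ell^2+4}\Bigl(\arctan\ell+\frac{\log(1+\ell^2)}{\ell}\Bigr),
\]
and the expression in parentheses tends to $\pi$ as $\ell\to2\ii$ with $\operatorname{Re}\ell>0$.

\subsection{From one transcendental coupling to linear equations}\label{sec:free}

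\begin{proposition}[Linearization]\label{prop:linear}
Under the hypotheses of Theorem~\ref{thm:B}(ii), suppose that the functions $S(\ell;\lambda_j\xi_0)$, $1\le j\le p$, are not differentially independent. Then there are an integer $\nu\ge0$ and finitely many functions $b_{j,r}$ of class $\calA_\nu$, not all zero, such that for every $n>\nu$ the function
\begin{equation}\label{linear}
\sum_{j,r}\lambda_j^{\,n}\,b_{j,r}\,s_n^{(r)}
\end{equation}
is of class $\calA_{n-1}$.
\end{proposition}

The point is that the coefficients $b_{j,r}$ do not depend on $n$.

\begin{proof}
Treat $\xi$ as an indeterminate, and let $\bS$ be the family of series
\[
\bS_{j,r}=\partial_\ell^rS(\ell;\lambda_j\xi)=\sum_{n\ge1}\lambda_j^n\xi^ns_n^{(r)}(\ell),\qquad 1\le j\le p,\quad r\ge0 .
\]
By (\ref{ring}) they belong to $\FF[\xi][[\ell]]$.

\smallskip\noindent\textit{Step 1: the relation holds identically in $\xi$.}
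By hypothesis, finitely many distinct monomials in $\ell$ and the $\bS_{j,r}$ become linearly dependent over $\CC$ at $\xi=\xi_0$. They are power series in $\ell$ with coefficients in the field $\FF(\xi_0)$. A homogeneous linear system in finitely many unknowns, with coefficients in that field, has a nonzero solution in the field as soon as it has one in $\CC$. After clearing denominators we thus obtain a linear relation over $\FF[\xi_0]$.

Since $\xi_0$ is transcendental over $\FF$, evaluation at $\xi_0$ is injective on $\FF[\xi]$. Hence there is a nonzero polynomial $P(\xi,\ell,Y)$, involving finitely many variables $Y=(Y_{j,r})$, such that
\begin{equation}\label{Pzero}
P(\xi,\ell,\bS)=0
\end{equation}
as a formal power series in $\xi$ and $\ell$. The coefficient of each power of $\xi$ in (\ref{Pzero}) is a polynomial in $\ell$ and finitely many $s_n^{(r)}$. It is holomorphic in $\Omega$ and its Taylor series at $0$ vanishes. So (\ref{Pzero}) is also an identity between formal series in $\xi$ whose coefficients are holomorphic in $\Omega$.

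\smallskip\noindent\textit{Step 2: choice of the $b_{j,r}$.}
Among all nonzero complex polynomials satisfying (\ref{Pzero}), choose $P$ of least total degree in $Y$. This degree is positive. At least one derivative $P_{j,r}=\partial P/\partial Y_{j,r}$ is then a nonzero polynomial of smaller degree, and so the series $P_{j,r}(\xi,\ell,\bS)$ are not all zero. Let $\xi^\nu$ be the lowest power of $\xi$ which occurs in any of them, and write
\[
P_{j,r}(\xi,\ell,\bS)=\xi^\nu b_{j,r}(\ell)+O(\xi^{\nu+1}).
\]
Each $b_{j,r}$ is a polynomial in $\ell$ and the derivatives of $s_1,\dots,s_\nu$. By Proposition~\ref{prop:pole} it is of class $\calA_\nu$.

\smallskip\noindent\textit{Step 3: the equation at order $n$.}
Let $n>\nu$, and let $\bS^{<n}$ be obtained from $\bS$ by keeping only the powers of $\xi$ below $\xi^n$. Taylor's formula at $\bS$, together with (\ref{Pzero}), gives
\[
P(\xi,\ell,\bS^{<n})=-\sum_{j,r}P_{j,r}(\xi,\ell,\bS)\,\bigl(\bS_{j,r}-\bS^{<n}_{j,r}\bigr)+O(\xi^{2n}).
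\]
Since $n+\nu<2n$, the coefficient of $\xi^{n+\nu}$ on the right is minus the function (\ref{linear}). On the left it is a polynomial in $\ell$ and the derivatives of $s_1,\dots,s_{n-1}$, and is therefore of class $\calA_{n-1}$.
\end{proof}

\subsection{Transcendental nature of the capacitance and of the energies}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
We first show that the $S(\ell;\lambda_j\xi_0)$ are differentially independent. Suppose that they are not, and apply Proposition~\ref{prop:linear}. Let $r$ be the largest index for which some $b_{j,r}$ is nonzero.

For $n>\nu$, the function (\ref{linear}) and all the coefficients $b$ are holomorphic at $n\omega$. By Proposition~\ref{prop:pole}, $s_n^{(r)}$ has a pole of order exactly $d_n+r$ there, and the lower derivatives of $s_n$ have poles of smaller order. The coefficient of $(\ell-n\omega)^{-d_n-r}$ in (\ref{linear}) must vanish, so
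\begin{equation}\label{vanish}
\sum_{j=1}^p\lambda_j^{\,n}\,b_{j,r}(n\omega)=0\qquad\text{for all }n>\nu .
\end{equation}

Discard the indices $j$ for which $b_{j,r}$ is identically zero. By (\ref{asym}), each remaining term equals $C_j\lambda_j^nn^{\sigma_j}(\log n)^{\beta_j}(1+o(1))$ with $C_j\neq0$. Let $J$ be the set of those $j$ for which the triple $(|\lambda_j|,\sigma_j,\beta_j)$ is lexicographically largest. Dividing (\ref{vanish}) by the common order of magnitude of these terms, we find
\[
\sum_{j\in J}C_j\zeta_j^{\,n}\longrightarrow0\quad(n\to\infty),\qquad \zeta_j=\lambda_j/|\lambda_j| .
\]
The $\zeta_j$ with $j\in J$ are distinct points of the unit circle. Multiplying by $\zeta_k^{-n}$ for some $k\in J$ and taking Ces\`aro means gives $C_k=0$, a contradiction.

By (\ref{Krein}), the $p$ differentially independent functions $S(\ell;\lambda_j\xi_0)$ belong to the differential field generated over $\CC(\ell)$ by the $p$ functions $N(\ell;\lambda_j\xi_0)$. That field therefore has differential transcendence degree $p$, and its $p$ generators are differentially independent \cite[Chapter~II]{Kolchin}.
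\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use (\ref{dictionary}), take for $\FF$ the field of algebraic numbers, and take $\xi_0=1/\pi$. For $|\lambda|\le1$, the integral operator in (\ref{LoveLieb}) has norm at most $(2/\pi)\arctan(1/\kappa)<1$ on $C[-1,1]$. Hence $N$, $M$, $S$ and $\varphi$ are real-analytic on $0\le\ell<\infty$, and (\ref{Krein}) holds there. In particular, an algebraic differential relation valid on any interval also holds near $\ell=0$. Moreover $\varphi=\exp\int_0^\ell S$ is positive, so $N'>0$ and $N$ may be used as the independent variable.

Part (ii) follows from Theorem~\ref{thm:B} and $C_\lambda=N/(\pi\ell)$, because the substitution $\kappa=2/\ell$ does not affect differential independence.

For part (i), equation (\ref{LoveLieb}) extends $u$ analytically to all real $x$. Given a relation $P=0$, divide $P$ by the highest power of $x-1$ that divides it, and set $x=1$. This gives a nontrivial algebraic differential equation for $u(1,\kappa)=\varphi(2/\kappa)$. Then $N=\int_0^\ell\varphi^2$ is differentially algebraic, contrary to Theorem~\ref{thm:B}.

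For parts (iii) and (iv), note first that $\varphi^2$ is not a differentially algebraic function of $N$. Otherwise $\ell=\int\varphi^{-2}\,\dd N$ would be one as well, and its inverse $N(\ell)$ would be differentially algebraic. Since $\gamma$ is a constant multiple of $1/N$, this proves the statement on the Luttinger parameter.

Finally, suppose that $e_{\rm B}(\gamma)$ or $e_{\rm F}(\gamma)$ is differentially algebraic. By Table~\ref{table}, the corresponding $M$ is then a differentially algebraic function of $N$. Proposition~\ref{prop:energy} of Appendix~\ref{app:energy} states that
\[
\frac{\dd^2M}{\dd N^2}=\frac{N}{2\varphi^4},
\]
so $\varphi^2$ is a differentially algebraic function of $N$. We have just excluded this.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The capacitance of the circular capacitor and the ground-state energies of the Lieb--Liniger and attractive Gaudin--Yang gases satisfy no algebraic differential equation. The obstruction is that convolution adds the positions of poles. The $n$th Neumann coefficient is singular at $n\omega$, whereas a differential equation would confine such new singularities to the zeros of one fixed function. The same argument applies to any even rational kernel with a pole.

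Two questions are not answered here. The first is whether Theorem~\ref{thm:B}(ii) remains true when $\xi_0\neq0$ is algebraic over $\FF$. For a single equation (\ref{LoveLieb}), this concerns only the countably many $\lambda$ which are algebraic multiples of $\pi$.

The second concerns formulas which contain the Gamma or zeta function of a variable argument. These functions are themselves differentially transcendental, so our theorems do not exclude them. Doing so would require differential transcendence over a larger field of meromorphic functions.

\appendix

\section{The pinched integral}\label{app:pinch}

\begin{proposition}[Leading behaviour of $I_n$]\label{prop:pinch}
Let $n\ge2$ and $\mu\ge1$ be integers, and let $d_n=n(\mu-1)+1$. As $\eta\searrow0$,
\[
I_n(\eta)=\frac{(2\pi)^{n-1}\,\ii^{\,n\mu}\,(d_n-1)!}{\bigl((\mu-1)!\bigr)^n}\,(n\eta)^{-d_n}+O\bigl(\eta^{-d_n+\mu-1/2}\bigr).
\]
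\end{proposition}

\begin{proof}
Put $g(v)=(v-\ii\eta)^{-\mu}$ and $v_j=t_j-t_{j-1}-1/n$, so that $\sum_jv_j=0$. For every $q>1$ we have $\|g\|_q=C_q\,\eta^{-\mu+1/q}$, where $C_q$ is finite and independent of $\eta$. We use Young's inequality in the form
\[
\|g_1*\dots*g_n\|_\infty\le\prod_{j=1}^n\|g_j\|_{q_j}\qquad\text{if}\quad\sum_{j=1}^n\Bigl(1-\frac1{q_j}\Bigr)=1 .
\]

First extend the integration in $I_n$ to all of $\RR^{n-1}$. The integral converges absolutely, by Young's inequality with $q_j=n/(n-1)$, and it equals the $n$-fold convolution $g^{*n}(0)$. We have
\[
g(v)=\frac{\ii^{\,\mu}}{(\mu-1)!}\int_0^\infty k^{\mu-1}e^{-\eta k}e^{-\ii kv}\,\dd k .
\]
Applying the convolution theorem for square-integrable functions $n-1$ times gives
\[
g^{*n}(0)=(2\pi)^{n-1}\Bigl(\frac{\ii^{\,\mu}}{(\mu-1)!}\Bigr)^n\int_0^\infty k^{d_n-1}e^{-n\eta k}\,\dd k,
\]
which is the stated main term.

If $|v_j|<n^{-2}$ for all $j$, then $|t_j-j/n|<1/n$ for $1\le j\le n-1$, and the point lies in the unit cube. Outside the cube, therefore, at least one $|v_j|$ is at least $n^{-2}$. Choose $q>1$ with $(n-1)(1-1/q)=1/2$. The contribution of the exterior of the cube is at most
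\[
n\,\bigl\|g\,\mathbf 1_{|v|\ge n^{-2}}\bigr\|_2\,\|g\|_q^{\,n-1}=O\bigl(\eta^{-(n-1)(\mu-1)-1/2}\bigr),
\]
since the first norm is bounded uniformly in $\eta$. The last exponent equals $-d_n+\mu-1/2$.
\end{proof}

\section{Recovering the endpoint value from the energy}\label{app:energy}

\begin{proposition}[Compressibility identity]\label{prop:energy}
For the kernel (\ref{dictionary}) with $-1\le\lambda\le1$,
\[
\frac{\dd^2M}{\dd N^2}=\frac{N}{2\varphi^4}.
\]
\end{proposition}

\begin{proof}
Translate the interval to $[-T,T]$, with $T=\ell/2$, and denote derivatives by subscripts. Let $Lg=g-\xi\int_{-T}^TK(\cdot-y)g(y)\,\dd y$. This operator is symmetric and invertible. Put $f=L^{-1}1$ and $h=L^{-1}x^2$. Both functions are even, and $f(T)=\varphi$.

For a smooth function $g$ of $x$ and $T$, integration by parts and differentiation of the limits give
\begin{align}
(Lg)_x&=Lg_x+\xi\bigl[K(x-T)g(T)-K(x+T)g(-T)\bigr],\label{Lx}\\
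(Lg)_T&=Lg_T-\xi\bigl[K(x-T)g(T)+K(x+T)g(-T)\bigr].\label{LT}
\end{align}
Let $\psi(x)=\xi[K(x-T)+K(x+T)]$. For even $g$,
\begin{equation}\label{psi}
\int_{-T}^T\psi g\,\dd x=2\,(g-Lg)(T).
\end{equation}

By (\ref{LT}), $Lf_T=\varphi\psi$. The symmetry of $L$ and (\ref{psi}) then give
\[
M_T=2T^2\varphi+\varphi\int_{-T}^T\psi h\,\dd x=2\varphi\,h(T).
\]
Since $N_T=2\varphi^2$ by (\ref{Krein}), the quantity $\chi=\dd M/\dd N$ equals $h(T)/\varphi$.

The even function $\varepsilon=h-\chi f$ vanishes at $\pm T$ and satisfies $L\varepsilon=x^2-\chi$. Equations (\ref{Lx}) and (\ref{LT}) yield $L\varepsilon_x=2x$ and $\varepsilon_T=-\chi_Tf$. Differentiating the identity $\varepsilon(T)=0$ with respect to $T$, we get
\[
\varepsilon_x(T)=\chi_T\,\varphi .
\]
Next apply (\ref{Lx}) to the odd function $\varepsilon_x$. This gives $2=L\varepsilon_{xx}+\varepsilon_x(T)\psi$. Integrating against $f$ and using (\ref{psi}), we obtain
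\[
2N=2\varepsilon_x(T)+2\varepsilon_x(T)(\varphi-1)=2\varphi\,\varepsilon_x(T).
\]
Hence $\chi_T=N/\varphi^2$. Division by $N_T=2\varphi^2$ gives the result.
\end{proof}

\section{A finite system in two independent variables}\label{app:PDE}

This appendix is not used in the proofs. For the kernel (\ref{dictionary}) there are two letters, $(\ii,1)$ and $(-\ii,1)$, and $d(w)=1$ for every word. Give each word the weight $\xi^{|w|}e^{A(w)\tau}$. This amounts to replacing $K$ by
\[
K_\tau(x)=\frac{\cos\tau+x\sin\tau}{1+x^2}.
\]
The weighted sums
\[
\mathcal R(\ell,\tau)=\sum_w\xi^{|w|}e^{A(w)\tau}R_w(\ell),\qquad
\mathcal S(\ell,\tau)=\sum_w\xi^{|w|}e^{A(w)\tau}S_w(\ell)
\]
converge uniformly for bounded $\tau$ and small $\ell$, and $\mathcal S(\ell,0)=S(\ell;\xi)$.

\begin{proposition}[Closure as a partial differential system]
The function $\mathcal R$ is even in $\tau$, and
\[
\partial_\ell\mathcal R(\ell,\tau)=\mathcal S(\ell,\tau)\,\mathcal S(\ell,-\tau),\qquad
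\partial_\ell\bigl(\ell\,\mathcal S-\partial_\tau\mathcal S\bigr)=-2\,\mathcal S\,\partial_\tau\mathcal R,
\]
with $\mathcal R(0,\tau)=\mathcal S(0,\tau)=\xi\cos\tau$.
\end{proposition}

\begin{proof}
At $\ell=0$ only the one-letter words contribute, which gives the initial values. Multiplication by $A(w)$ acts on the sums as $\partial_\tau$, and $w\mapsto\bar w$ acts as $\tau\mapsto-\tau$. Summing (\ref{sysR}) therefore gives the first equation, which with the initial value shows that $\mathcal R$ is even. Summing (\ref{sysS}) then gives the second.
\end{proof}

Theorem~\ref{thm:B} shows that, at $\xi=\pm1/\pi$, no algebraic ordinary differential equation for $\mathcal S(\ell,0)$ can be obtained from this system by eliminating the derivatives in $\tau$.

\end{document}
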